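\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A numerical boundedness criterion for cone singularities}
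\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14B05, 14C20.}

\begin{abstract}
A cone singularity is the spectrum of a normal, positively graded, finitely generated domain. We prove that cone singularities of a given dimension form a bounded family once two intersection numbers, rescaled by the order of the isotropies, are bounded above. Nothing is assumed about the singularities beyond normality, and the isotropies may be arbitrarily large. The two bounds are also necessary for boundedness with comparable weights. The theorem contains the boundedness theorems of Moraga and of Xu and Zhuang, and it extends Matsusaka's big theorem to all normal varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cones connect the study of singularities with projective geometry. Every klt singularity degenerates to a cone over a log Fano pair, so local boundedness problems often reduce to problems about cones.

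A \emph{cone singularity} $x\in X$ is a normal affine variety with an effective $k^*$-action and a fixed point $x$, the \emph{vertex}, that lies in every orbit closure. Its \emph{isotropies are bounded by $N$} if the stabilizer of every other point has order at most $N$. Moraga proved that, for fixed $d$, $\epsilon>0$ and $N$, the $d$-dimensional $\epsilon$-log canonical cone singularities with isotropies bounded by $N$ form a bounded family~\cite[Theorem 1]{Mor18}. Following work of Zhuang~\cite{Zhu23}, Xu and Zhuang proved that klt cones are bounded when their local volume and their volume ratio are bounded below~\cite[Theorem 1.4]{XZ24}. In particular, this holds for K-semistable cones whose local volume is bounded below. Both theorems are confined to klt singularities.

In this article, we remove the assumption on the singularities and we let $N$ vary. By Demazure's theorem~\cite{Dem88}, we can write
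\[
X=\Spec\bigoplus_{n\geq 0}H^0(Y,\oo_Y(\lfloor nD\rfloor)),
\]
where $Y$ is a normal projective variety and $D=\sum\frac{p_i}{q_i}D_i$ is an ample $\qq$-Cartier $\qq$-divisor, with $p_i$ and $q_i>0$ coprime. Set $B=\sum(1-\frac{1}{q_i})D_i$ and $d=\dim X\geq 2$. We define
\[
\vol(X):=D^{d-1}\qquad\text{and}\qquad \gamma(X):=(K_Y+B)\cdot D^{d-2}.
\]

\begin{introthm}\label{main}
Let $d\geq 2$ be an integer and $v$ a positive real number. There is a constant $c=c(d,v)$ with the following property. Let $N$ be any positive integer, and let $X$ be a $d$-dimensional cone singularity with isotropies bounded by $N$ such that
\begin{equation}\label{star}
N^d\vol(X)\leq v\qquad\text{and}\qquad \gamma(X)\leq vN\vol(X).
\end{equation}
Then $X$ embeds equivariantly, as a closed subvariety of degree at most $c$, in an affine space of dimension at most $c$ on which $k^*$ acts with weights in $[N/c,cN]$. In particular, these singularities, for all $N$ together, form a bounded family.
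\end{introthm}

The divisor $K_X$ need not be $\qq$-Cartier, and $X$ need not be rational or Cohen--Macaulay, even away from the vertex. The conclusion of the theorem implies its hypothesis.

\begin{introthm}\label{converse}
Let $X\subset\aff^n$ be an equivariantly embedded cone singularity of dimension $d\geq2$ and degree at most $c$, whose weights lie in $[N/c,N]$. Then its isotropies are bounded by $N$, and~\eqref{star} holds for some $v=v(d,c)$.
\end{introthm}

In subsection~\ref{examples}, we show that neither inequality in~\eqref{star} can be dropped and that the powers of $N$ are optimal. For log canonical cones the second inequality is automatic.

\begin{introcor}\label{lc}
Fix $d\geq 2$ and $v,\delta>0$. Consider the log canonical pairs $(X,\Delta)$, where $X$ is a $d$-dimensional cone singularity with isotropies bounded by some $N$ satisfying $N^d\vol(X)\leq v$, and $\Delta$ is an invariant $\rr$-divisor whose nonzero coefficients are at least $\delta$. The couples $(X,\Supp\Delta)$ form a bounded family.
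\end{introcor}

The theorems of Moraga and of Xu and Zhuang both follow from this corollary (Remark~\ref{recover}). The finiteness statements~\cite[Corollaries 1 and 2]{Mor18} extend as follows.

\begin{introcor}\label{invariants}
Fix $d$ and $v$. The log canonical singularities among those of Theorem~\ref{main} have finitely many minimal log discrepancies at the vertex. If $k=\mathbb{C}$, then, for all $X$ as in Theorem~\ref{main}, the groups $\pi_1(X\setminus\{x\})$ and $\pi_1(X_{\rm reg})$ fall into finitely many isomorphism classes.
\end{introcor}

The case $N=1$ is a statement about polarized varieties. For smooth varieties it is Matsusaka's big theorem~\cite{Mat72}, in the form given by Koll\'ar and Matsusaka~\cite{KM83}. Koll\'ar treated normal surfaces, and threefolds with rational singularities, with a fixed Hilbert polynomial~\cite{Kol85}.

\begin{introcor}\label{matsusaka}
Given $n$ and $v$, there is a positive integer $\ell$ with the following property. If $H$ is an ample Cartier divisor on a normal projective variety $Y$ of dimension $n$, with $H^n\leq v$ and $K_Y\cdot H^{n-1}\leq v$, then $\ell H$ is very ample.
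\end{introcor}

As in~\cite{Zhu23,XZ24}, we work with the projective cone, and as in~\cite{XZ24} we first bound it birationally. For this we use Birkar's effective birationality theorem~\cite{Bir23}. The bounded model carries an action of a torus $T$ containing the given $k^*$. The $T$-translates of the functions on $X$ define a second cone $X'\to X$, and a suitable one-parameter subgroup of $T$ acts on $X'$ with bounded isotropies. We bound $X'$ by combining Birkar's descent of nef divisors~\cite{Bir21} with a theorem on semiample line bundles in families, Theorem~\ref{family}. Finally, B\'ezout's theorem shows that $X'=X$. The proof does not give an explicit value of $c$.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero. A class of varieties is \emph{bounded} if its members occur as fibers of one morphism of schemes of finite type. The \emph{degree} of a closed subset of $\pp^n$ or $\aff^n$ is the sum of the degrees of the projective closures of its irreducible components. The closed subsets of $\pp^n$ of degree at most $c$ form a bounded family, and each is cut out set-theoretically by forms of degree $c$.

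\subsection{Cone singularities}

In this subsection, we express the isotropies and the numbers $\vol(X)$ and $\gamma(X)$ on the projective cone. We refer to~\cite{Dem88,Kol04} for the following constructions.

\begin{notation}\label{not}
Write $X=\Spec R$ with $R=\bigoplus_{n\geq0}R_n$ and $R_0=k$. The order of the isotropy at $p\neq x$ is the greatest common divisor of the degrees of the homogeneous functions that do not vanish at $p$.

Let $\widetilde X=\Spec_Y\bigoplus_{n\geq 0}\oo_Y(\lfloor nD\rfloor)$. The morphism $\widetilde X\to X$ is projective and birational, and the preimage of $x$ is a prime divisor $E_0$. The \emph{projective cone} is $\oX=\Proj R[z]$, with $\deg z=1$. It is normal, and $Y_\infty=\oX\setminus X\simeq Y$ is an ample $\qq$-Cartier prime divisor. A homogeneous function of degree $n$ has order $n$ along $E_0$ and order $-n$ along $Y_\infty$. Hence $H^0(\oX,nY_\infty)=R_{\leq n}$. The divisors $Y_\infty$ and $K_{\oX}+Y_\infty$ restrict on $Y_\infty$ to the classes of $D$ and $K_Y+B$, so
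\[
\vol(X)=Y_\infty^d\qquad\text{and}\qquad\gamma(X)=(K_{\oX}+Y_\infty)\cdot Y_\infty^{d-1}.
\]
The closure of a general orbit has intersection number one with $Y_\infty$.
\end{notation}

The Cartier index of $Y_\infty$ is the least common multiple of the orders of the isotropies, which may be far larger than $N$. The next lemma depends only on $N$.

\begin{lemma}\label{gap}
Assume that the isotropies of $X$ are bounded by $N$, and set $H=NY_\infty$.
\begin{enumerate}
\item Every nonzero coefficient of the pull-back of $H$ to a resolution of $\oX$ is at least one.
\item Every curve $C\subset\oX$ not contained in $Y_\infty$ satisfies $H\cdot C\geq1$.
\item If $E$ is a prime divisor over $X$ with center $x$, then $\ord_E(\phi)\geq n/N$ for all $\phi\in R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an orbit with isotropy of order $q\leq N$. There are homogeneous $\phi_1,\phi_2\in R$ that do not vanish on it, with $\deg\phi_1-\deg\phi_2=q$. At the corresponding points of $E_0$ and $Y_\infty$, the functions $\phi_1/\phi_2$ and $\phi_2/\phi_1$ are local equations of $qE_0$ and $qY_\infty$, respectively. Hence $E_0$ and $Y_\infty$ have order at least $1/N$ along any divisor, or any branch of a curve, centered on them. This gives (1). It gives (2) because $C$ meets $Y_\infty$. It gives (3) because $\ddiv_{\widetilde X}(\phi)\geq nE_0$.
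\end{proof}

\begin{lemma}\label{degrees}
Let $X\subset\aff^n$ be an equivariant closed embedding with weights in $[w,w']$, where $w>0$.
\begin{enumerate}
\item An invariant subvariety $Z\subset X$ of dimension $e\geq 1$ satisfies
\[
w^e\,\overline Z\cdot Y_\infty^e\leq\deg Z\leq (w')^e\,\overline Z\cdot Y_\infty^e.
\]
\item Let $x_1,\dots,x_d$ be coordinates that are algebraically independent on $X$. Let $s$ be the sum of their weights, and let $G\geq0$ be the divisor on $X$ of $\omega=dx_1\wedge\dots\wedge dx_d$. Then $K_{\oX}+Y_\infty\sim\overline G-sY_\infty$.
\item If $\Delta$ is invariant and $K_X+\Delta$ is $\rr$-Cartier, then $K_{\oX}+\overline\Delta+Y_\infty\sim_\rr-aY_\infty$, where $a$ is the log discrepancy of $(X,\Delta)$ at $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image in $R$ of the polynomials of degree at most $m$ contains $R_{\leq wm}$ and is contained in $R_{\leq w'm}$. Restricting to $Z$ and comparing the growth of the dimensions gives (1).

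Birationally, $X$ is $Y\times k^*$, with a coordinate $t$ of degree one. We have $\omega=t^s\frac{dt}{t}\wedge\omega_Y$ for a rational form $\omega_Y$ on $Y$. Thus $\omega$ has order $s-1$ along $E_0$ and $-s-1$ along $Y_\infty$. This gives (2).

Invariant Cartier divisors on $X$ are principal. Hence $G+\Delta=\sum r_j\ddiv(\phi_j)$ for real numbers $r_j$ and homogeneous rational functions $\phi_j$. Then $a=s-\sum r_j\deg\phi_j$, and (3) follows from (2).
\end{proof}

\subsection{Intersection numbers}

In this subsection, we collect some standard inequalities.

\begin{lemma}\label{ineq}
Let $W$ be a smooth projective variety of dimension $d$, and let $A$ and $H$ be nef and big $\qq$-divisors on $W$.
\begin{enumerate}
\item If $A\cdot H^{d-1}\leq bH^d$, then $A^j\cdot H^{d-j}\leq b^jH^d$ for $0\leq j\leq d$, and $tH-A$ is big for $t>db$.
\item If $L$ is big, then $\vol(L)\,(A^d)^{d-1}\leq(L\cdot A^{d-1})^d$.
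\item If $A$ is Cartier and $|A|$ defines a birational morphism, then $K_W\cdot A^{d-1}\leq(A^d)^2$.
\item Let $A$ be very ample and let $\mathfrak a$ be the base ideal of a nonempty linear subsystem of $|eA|$. Then $\sum_Z\ord_Z(\mathfrak a)^j\,(Z\cdot A^{d-j})\leq e^jA^d$, where $Z$ runs over the irreducible components of codimension $j$ of the base locus.
\item If $H\cdot C\geq1$ for every curve $C$ meeting a fixed dense open set, then $K_W+2dH$ is pseudo-effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Khovanskii--Teissier inequalities and Siu's criterion~\cite[\S1.6, Theorem 2.2.15]{Laz04}. Part (2) follows from the same inequalities and Fujita approximation~\cite[Theorem 11.4.4]{Laz04}. For (3), apply adjunction to a general curve section, which is birational to a plane curve of degree $A^d$.

In (4), each $Z$ is a proper component of the intersection of $j$ general members, of multiplicity at least $\ord_Z(\mathfrak a)^j$. The inequality follows from the refined B\'ezout theorem~\cite[\S\S12.3--12.4]{Ful98}.

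If (5) fails, then by~\cite{BDPP13} there is a covering family of curves $C$ with $(K_W+2dH)\cdot C<0$. By the Miyaoka--Mori theorem~\cite[Theorem II.5.8]{Kol96}, a general point lies on a rational curve $C'$ with $H\cdot C'\leq 2d(H\cdot C)/(-K_W\cdot C)<1$. This is a contradiction.
\end{proof}

\subsection{Semiample line bundles in families}

A line bundle $M$ on a projective scheme is \emph{eventually free} if $M^{\otimes m}$ is globally generated for all $m\gg0$. Equivalently, $M$ is the pull-back of an ample line bundle. In this subsection, we prove the following theorem.

\begin{theorem}\label{family}
Let $Z\to S$ be a projective morphism from a scheme to an affine variety, and let $M$ be a line bundle on $Z$. Assume that $M_s$ is eventually free for a Zariski dense set of closed points $s\in S$. Then $M$ is semiample over a dense open subset of $S$.
\end{theorem}

Torsion line bundles on an elliptic curve show that it is not enough to assume that the $M_s$ are semiample. The outline of the proof, which restricts to an exceptional locus and glues along the conductor, is that of Keel~\cite{Kee99}. Keel handles thickenings and gluing by means of the Frobenius morphism and finite fields. Here this is done by Lemmas~\ref{der} and~\ref{eq}.

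\begin{notation}\label{conv}
An \emph{algebra} is a finitely generated, nonnegatively graded $\oo(S)$-algebra whose degree zero part is finite over $\oo(S)$. Modules and maps are graded and $\oo(S)$-linear. Dimensions refer to the generic fiber over $S$. The points of the given dense subset of $S$ are called \emph{good}.

We shrink $S$ freely. By generic freeness, we may assume that finitely many given algebras and finite modules are free over $\oo(S)$, and that the kernels, images and cokernels of given linear maps between them commute with passing to closed fibers. We may also assume that reduced algebras have reduced fibers.

A subalgebra $Q\subset R$ is \emph{cofinite} if $R$ is finite over $Q$. Then $Q$ is finitely generated, by the Artin--Tate lemma. A subalgebra $Q\subset R_s$ of a closed fiber is \emph{large} if $Q_m$ has no common zero on $\Proj R_s$ for all $m\gg0$. A large subalgebra is cofinite. It is also large in any intermediate subalgebra, and its image under a finite homomorphism is large.
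\end{notation}

\begin{lemma}\label{der}
Let $R$ be an algebra, $F$ a finite $R$-module, and $\delta\colon R\to F$ a derivation. Assume that $\ker\delta_s\subset R_s$ is cofinite for good $s$. After shrinking $S$, the subalgebra $\ker\delta$ is cofinite and its formation commutes with passing to closed fibers.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $\delta$ is then a linear map of finite modules over $\ker\delta$. We prove the first by induction on $n=\dim\Supp F$. The case $F=0$ is trivial.

Assume first that $PF=0$ for a radical homogeneous ideal $P$ with $\dim R/P\leq n$. Then $\delta|_P$ is $R$-linear and $\delta(P^2)=0$. We obtain a derivation $\bar\delta\colon R/P\to F/\delta(P)$. Let $F'$ be the submodule generated by its image.

For good $s$, the derivation $\bar\delta_s$ vanishes on a cofinite subalgebra of the reduced ring $(R/P)_s$. Its localization at a minimal prime is therefore a derivation of a field that vanishes on a subfield of finite index. In characteristic zero such a derivation is zero. Hence $F'$ is zero or has support of dimension less than $n$. By induction, $\ker\bar\delta$ is cofinite in $R/P$.

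Every element of $\ker\bar\delta$ lifts to $\ker\delta$, because any lift can be corrected by an element of $P$. So, given $r\in R$, there is a monic polynomial $g$ over $\ker\delta$ with $g(r)\in P$. Then $g(r)^2\in\ker\delta$, and $r$ is integral over $\ker\delta$.

In general, let $P$ be the radical of the annihilator of $F$, and set $R^j=\delta^{-1}(P^jF)$. Then $R^0=R$, and $R^j=\ker\delta$ for large $j$. Suppose that $R^j$ is cofinite. It commutes with passing to fibers, so $(R^j)_s\supset\ker\delta_s$. Now $R^{j+1}$ is the kernel of the derivation $R^j\to P^jF/P^{j+1}F$, whose target is killed by the radical ideal $P\cap R^j$. By the first case, $R^{j+1}$ is cofinite.
\end{proof}

\begin{lemma}\label{eq}
Let $\alpha,\beta\colon R\to R'$ be finite homomorphisms of algebras. Assume that the equalizer $\Eq(\alpha_s,\beta_s)\subset R_s$ is large for good $s$. After shrinking $S$, the subalgebra $\Eq(\alpha,\beta)$ is cofinite and its formation commutes with passing to closed fibers.
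\end{lemma}

\begin{proof}
The map $\alpha-\beta$ is linear over the equalizer, so again the second assertion follows from the first. We use induction on $n=\dim R'$. If $n\leq0$, the equalizer contains all elements of large degree and we are done.

Let $\mathfrak n$ be the nilradical of $R'$. On a subalgebra where $\alpha\equiv\beta$ modulo $\mathfrak n^j$, with $j\geq1$, the map $\alpha-\beta$ is a derivation with values in $\mathfrak n^j/\mathfrak n^{j+1}$. By repeated use of Lemma~\ref{der}, it suffices to treat reduced $R'$. Imposing $\alpha=\beta$ on one irreducible component at a time, we may assume that $R'$ is a domain. We replace $R'$ by its normalization and $R$ by $R/(\ker\alpha\cap\ker\beta)$. Then $R$ is reduced of pure dimension $n$, and $\alpha$ and $\beta$ extend to its normalization $R^\nu$.

We claim that the equalizer $Q\subset R^\nu$ of the extensions is cofinite. Let $a,b\colon\Spec R'\to V=\Spec R^\nu$ be the corresponding finite morphisms. Each dominates a component of $V$. Consider the equivalence relation on the closed points of $V$ generated by $a(z)\sim b(z)$.

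Let $s$ be good and set $Q'=\Eq(\alpha_s,\beta_s)$. Each equivalence class in $V_s$ lies in a fiber of $V_s\to\Spec Q'$. Since $Q'$ is large, $\oo(1)$ is an ample line bundle on $\Proj Q'$, and it pulls back to $\oo(1)$ on $\Proj R^\nu_s$. The punctured cones are the associated $k^*$-bundles. The degree of $\oo(1)$ on each component of $\Proj Q'$ is at least one. Hence the fiber through a general point of $V_s$ has at most $e$ points, where $e$ is the degree of $\oo(1)$ on $\Proj R^\nu_s$. The number $e$ is determined by the Hilbert function of $R_s^\nu$, so it does not depend on $s$.

Let $\Gamma\subset V\times_SV$ be the reduced closed set of pairs joined by a chain of at most $e$ generating relations. It is finite over $V$. A class has at most $e$ elements if and only if the corresponding fiber of $\Gamma$ does, and then the two coincide. This condition is constructible, and we have seen that it holds on a dense subset of $V$. So there is a dense open set $V^\circ\subset V$ over which $\Gamma$ is \'etale and its fibers are the equivalence classes.

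We now use symmetric functions in the classical way (see~\cite{Kol12}). For $r\in R^\nu$, the coefficients of $\prod_{y'\sim y}(t-r(y'))$ are regular functions of $y\in V^\circ$. They are integral over $R^\nu$, so they belong to $R^\nu$. They agree at $a(z)$ and $b(z)$ for general $z$, so they belong to $Q$. Thus $r$ is integral over $Q$, and the claim is proved.

Let $\mathfrak c$ be the conductor of $R\subset R^\nu$. Then $\Eq(\alpha,\beta)=Q\cap R$ is identified with the equalizer of the two finite homomorphisms
\[
Q\times R/\mathfrak c\rightrightarrows R^\nu/\mathfrak c.
\]
On a good fiber, the equalizer of these two maps contains the image of $Q'$, so it is large. Since $\dim R^\nu/\mathfrak c<n$, induction shows that $Q$ is finite over $Q\cap R$. Hence so are $R^\nu$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
For a projective morphism $Z'\to Z$, we still write $M$ for the pull-back, which satisfies the same hypothesis. We set $R(Z')=\bigoplus_{m\geq0}H^0(Z',M^{\otimes m})$.

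Suppose that $M$ is semiample on $Z'$ and that $\mathcal F$ is coherent. Pushing forward along the morphism defined by a free power of $M$ shows that $R(Z')$ is an algebra and that each $\bigoplus_{m\geq 0} H^j(Z',\mathcal F\otimes M^{\otimes m})$ is a finite $R(Z')$-module. By generic freeness and base change, these modules commute with passing to closed fibers after shrinking $S$.

We argue by induction on the dimension $n$ of the generic fiber. The case $n\leq 0$ is clear.

\smallskip
\textbf{Step 1:} We reduce to the case in which $Z$ is reduced. Let $\mathcal N$ be the nilradical and $Z_j=V(\mathcal N^j)$. Suppose that $M$ is semiample on $Z_j$. The connecting map
\[
R(Z_j)\to\bigoplus_{m\geq0}H^1(Z_j,\mathcal N^j/\mathcal N^{j+1}\otimes M^{\otimes m})
\]
is a derivation, and its kernel is the image of $R(Z_{j+1})$. On good fibers the kernel is large. By Lemma~\ref{der}, the image of $R(Z_{j+1})$ is cofinite. Its elements of positive degree then have no common zero on $Z_j$, so $M$ is semiample on $Z_{j+1}$.

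\smallskip
\textbf{Step 2:} We reduce to the case in which $Z\to S$ is smooth with connected fibers. Let $Z$ be reduced, and let $C\subset Z$ and $C'\subset Z^\nu$ be the conductor subschemes of the normalization. By induction, $M$ is semiample on $C$ and $C'$. Suppose that it is semiample on $Z^\nu$. The algebra $R(Z)$ is the equalizer of
\[
R(Z^\nu)\times R(C)\rightrightarrows R(C'),
\]
and the same holds on general closed fibers. By Lemma~\ref{eq}, the algebra $R(Z^\nu)$ is finite over $R(Z)$, so $M$ is semiample on $Z$.

We may thus assume that $Z$ is normal and irreducible. We replace it by a resolution, which does not change $R(Z)$. Then we replace $S$ by the Stein factorization and shrink it. Fix a relatively very ample divisor $A$. For good $s$, write $M_s=f_s^*H_s$, where $f_s\colon Z_s\to P_s$ is a contraction and $H_s$ is an ample line bundle. The integer $\nu=\dim P_s$ is determined by the intersection numbers of $M$ and $A$, so it does not depend on $s$.

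\smallskip
\textbf{Step 3:} We treat the case $\nu=n$. We work on the generic fiber, where $M$ is nef and big, and we use additive notation. There are $m_0>0$ and an effective divisor $E$ such that $m_0M-E$ is very ample and $m_0M-E-K_Z$ is ample. By Kodaira vanishing, every section of $mM|_E$ lifts to $Z$ when $m\geq m_0$. By induction, $M$ is semiample on the scheme $E$. Moreover, $|m_0M|$ has no base point outside $E$. Hence $M$ is semiample.

\smallskip
\textbf{Step 4:} We treat the case $\nu<n$. Let $\mathcal H$ be the open subscheme of the relative Hilbert scheme that parametrizes the smooth connected $F\subset Z_s$ of dimension $n-\nu$ with
\[
M\cdot A^{n-\nu-1}\cdot F=0\qquad\text{and}\qquad A^{n-\nu}\cdot F\leq M_s^\nu\cdot A_s^{n-\nu}.
\]
It is of finite type. For good $s$, each such $F$ is contracted by $f_s$. The general fiber of $f_s$ is such an $F$, because $H_s^\nu\geq1$. So a general point of $Z_s$ lies on exactly one member of $\mathcal H$. By constructibility, the same holds for a general point of $Z$. Hence the universal family over some irreducible component of $\mathcal H_{\rm red}$ maps birationally to $Z$.

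Let $U$ be a resolution of the closure of this component in the Hilbert scheme, and let $h\colon Z'\to U$ be the induced flat family. Then $Z'$ is integral and $Z'\to Z$ is birational. After shrinking $S$, the $U_s$ are smooth of dimension $\nu$, the $Z'_s$ are integral, and $(h_s)_*\oo_{Z'_s}=\oo_{U_s}$.

For good $s$, every fiber of $h_s$ is connected and has intersection number zero with $M\cdot A^{n-\nu-1}$. It is therefore contracted in $P_s$. By the rigidity lemma, $Z'_s\to P_s$ factors through $U_s$. Thus $(h_s)_*M_s$ is an eventually free line bundle whose pull-back is $M_s$. After shrinking $S$, the sheaf $L=h_*M$ is flat over $S$ and commutes with passing to closed fibers. Shrinking again, $L$ is a line bundle and $h^*L\simeq M$. By induction, $L$ is semiample. Hence $M$ is semiample on $Z'$, and so on the normal variety $Z$.
\end{proof}

\subsection{Bounded families of polarized varieties}

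In this subsection, we recall two theorems of Birkar, in the special cases that we need, and combine the second with Theorem~\ref{family}.

\begin{theorem}[{\cite[Theorem 1.1]{Bir23}}]\label{birational}
For every $d$ there is a positive integer $m$ with the following property. Let $W$ be a projective variety of dimension $d$ with canonical singularities. Let $L$ be a nef and big $\qq$-divisor such that $L-K_W$ is pseudo-effective. Assume that $L=E+F$, where $E$ is a pseudo-effective integral divisor and every nonzero coefficient of $F$ is at least one. Then $|\lfloor mL\rfloor|$ defines a birational map.
\end{theorem}

The next statement is the descent theorem for generalized pairs, applied with zero boundary and nef part $(d+2)M$.

\begin{theorem}[{\cite[Theorem 1.5]{Bir21}}]\label{descent}
For every $d$ and $v$ there is a constant $c$ with the following property. Let $W$ be a smooth projective variety of dimension $d$, and let $M$ be a nef Cartier divisor with $0<\vol(K_W+(d+2)M)\leq v$. Then there are a smooth projective variety $W^+$ birational to $W$, a divisor $M^+$ and a very ample divisor $A$ on $W^+$ such that:
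\begin{itemize}
\item $M$ and $M^+$ have the same pull-back to a common resolution, and
\item $A^d\leq c$ and $M^+\cdot A^{d-1}\leq c$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{polarized}
For every $d$ and $v$ there are positive integers $\ell$ and $c$ with the following property. Let $H$ be an ample Cartier divisor on a normal projective variety $P$ of dimension $d$. Assume that $\vol(K_W+(d+2)f^*H)\leq v$ for a resolution $f\colon W\to P$. Then $\ell H$ is very ample and $H^d\leq c$.
\end{proposition}

\begin{proof}
Set $M=f^*H$. By Kawamata--Viehweg vanishing, $h^0(K_W+jM)$ is a polynomial of degree $d$ in $j\geq1$. It is nonzero for some $j\leq d+1$, so $K_W+(d+2)M$ is big. Let $W^+$, $M^+$ and $A$ be given by Theorem~\ref{descent}. Then $M^+$ is eventually free and has the same section ring as $H$.

By Kodaira vanishing and Castelnuovo--Mumford regularity, both $K_{W^+}+(d+1)A$ and $K_{W^+}+(d+1)A+M^+$ are globally generated. So $M^+$ is linearly equivalent to a difference of effective divisors of bounded degree. Hence all the $(W^+,\oo(M^+))$ are fibers of one projective family with a line bundle, over a base of finite type.

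Let $S$ be an irreducible component of the closure of the corresponding set of points of the base. By Theorem~\ref{family}, over a dense open subset of $S$ the section rings are the fibers of a single finitely generated flat graded algebra. Some Veronese subalgebra of it is generated in degree one. This gives $\ell$ and $c$ over that open subset. We conclude by Noetherian induction.
\end{proof}

\subsection{Examples}\label{examples}

In this subsection, we show that the hypotheses of Theorem~\ref{main} cannot be weakened. The two invariants can be read off from the expansion
\[
\sum_n(\dim R_n)e^{-nz}=\vol(X)z^{-d}-\tfrac12\gamma(X)z^{1-d}+\cdots.
\]

\begin{example}
For $n\geq2$ and even $j$, let $X_n=\{x_1x_2=x_3^n\}\subset\aff^{d+1}$ have weights $(nj-1,nj+1,2j,nj,\dots,nj)$. The $X_n$ are canonical, so $\gamma(X_n)<0$. They are unbounded, since $X_n$ has a transversal $A_{n-1}$-singularity. Their isotropies are bounded by $N=nj+1$, and
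\[
N^d\vol(X_n)=\frac{n(nj+1)^d}{(n^2j^2-1)(nj)^{d-2}}\longrightarrow n\qquad\text{as }j\to\infty.
\]
Choosing $j$ large in terms of $n$, we see that $N^d$ in~\eqref{star} cannot be replaced by any function that is $o(N^d)$.
\end{example}

\begin{example}
Let $Y$ be a smooth curve of genus $g$ and let $D$ be a point. The corresponding cones $X_g$ have trivial isotropies, volume one, and $\gamma(X_g)=2g-2$. They are unbounded, so the second inequality in~\eqref{star} is needed.

Now grade $X=X_g\times\aff^1$ by multiplying the degrees on $X_g$ by $j$ and giving the new coordinate degree $j+1$. For $N=j+1$, we get $N^3\vol(X)\leq4$ and $\gamma(X)\leq2gN\vol(X)$. So the factor $N$ in the second inequality cannot be replaced by any $f(N)$ with $f(N)/N\to\infty$.
\end{example}

\begin{example}
Give $\aff^4$ the weights $(n,n,n,1)$. The cones $\{x_1x_2=x_3^2+x_4^{2n}\}$ and $\{x_1x_2=x_3^2\}$ have the same Hilbert series and the same orders of isotropy. The first sequence has unbounded Milnor number, while the second is constant. Thus, when the weights are not comparable, these data do not decide boundedness.
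\end{example}

\section{Proof of boundedness}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(X_i,N_i)$ be a sequence satisfying the hypotheses. It suffices to find a subsequence for which the conclusion holds with a common constant. We omit the index $i$ when possible. The letter $c$ denotes a positive integer independent of $i$, which may increase as we proceed. Set $H=NY_\infty$, and use the same letter for its pull-backs. By~\eqref{star} and Notation~\ref{not},
\begin{equation}\label{hyp}
H^d\leq v\qquad\text{and}\qquad K_{\oX}\cdot H^{d-1}\leq vH^d.
\end{equation}

\smallskip
\textbf{Step 1:} We construct a bounded equivariant birational model of $X$.

Let $W\to\oX$ be an equivariant resolution. By Lemmas~\ref{gap}(2) and~\ref{ineq}(5), the divisor $K_W+2dH$ is pseudo-effective. So $L=K_W+(2d+2)H$ is big. Choose $\Gamma\sim_\qq(2d+2)H$ to be a small multiple of a general member of a free linear system. By~\cite{BCHM10}, the terminal pair $(W,\Gamma)$ has a $\qq$-factorial minimal model $W^*$. The support of $\Gamma$ is a big prime divisor, so it is not contracted. Hence $W^*$ has canonical singularities.

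Let $L^*$ and $H^*$ be the push-forwards of $L$ and $H$, and set
\[
E=K_{W^*}+\lfloor(2d+1)H^*\rfloor.
\]
The nonzero coefficients of $H^*$ are at least one, by Lemma~\ref{gap}(1). Therefore $E\geq K_{W^*}+2dH^*$ is pseudo-effective, and the nonzero coefficients of $L^*-E$ are at least one. By Theorem~\ref{birational}, the sections of $\lfloor mL^*\rfloor$ define a birational map for some $m=m(d)$. They are also the sections of $\lfloor mL\rfloor$ on $W$, so they form a representation of $k^*$.

We obtain an equivariant birational map from $W$ to a nondegenerate subvariety $W_0\subset\pp^r$, where $k^*$ acts diagonally. After blowing up $W$, we may assume that it is a morphism. Let $A$ be the pull-back of a hyperplane. By~\eqref{hyp}, we have $A\cdot H^{d-1}\leq m(v+2d+2)H^d$. We apply Lemma~\ref{ineq}(1), and then apply it again with $A$ and $H$ exchanged, using $A^d\geq1$. This gives
\begin{equation}\label{compare}
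A^d\leq c,\qquad H\cdot A^{d-1}\leq c,\qquad cH-A\text{ and }cA-H\text{ are big}.
\end{equation}
Since $r\leq A^d+d-1$, we may assume that $r$ is constant.

\smallskip
\textbf{Step 2:} We construct a torus $T$ and a cone singularity $X'$ with a $T$-action.

The action on $\pp^r$ is given by a cocharacter $\xi=\xi_i$ of the diagonal torus $(k^*)^r$. Let $T$ be a subtorus of the smallest dimension such that $\xi_i$ is a cocharacter of $T$ for infinitely many $i$. Pass to that subsequence. For each nontrivial character $u$ of $T$, we then have $\langle u,\xi_i\rangle\neq0$ for $i\gg0$. This has the following consequence.

\begin{itemize}
\item[($\dagger$)] Let $T$ act linearly on a fixed affine or projective space. If $Z_i$ is a $\xi_i$-invariant closed subset of degree at most $c$, then $Z_i$ is $T$-invariant for $i\gg0$.
\end{itemize}

Indeed, only finitely many characters of $T$ occur among the polynomials of degree at most $c$, and $\xi_i$ separates them for $i\gg0$. So the space of those polynomials that vanish on $Z_i$ is $T$-stable.

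By ($\dagger$), we may assume that $T$ acts on $W_0$, and hence on its normalization $W_1$. The action is faithful because $W_0$ is nondegenerate. Let $H_1$ be the push-forward of $H$ to $W_1$. Its nonzero coefficients are at least one. By~\eqref{compare}, the image of its support in $\pp^r$ has degree at most $c$. By ($\dagger$), we may assume that $H_1$ is $T$-invariant.

The space $R_n$ lies in the finite-dimensional $T$-module $H^0(W_1,\lfloor\frac nNH_1\rfloor)\subset k(X)$. Hence the $T$-translates of $R$ generate a finitely generated subalgebra of $k(X)$. Let $R'$ be its normalization. It is $T$-stable and positively graded by $\xi$. Since bounds on the orders of poles pass to products and to integral elements,
\begin{equation}\label{poles}
R'_n\subset H^0\left(W_1,\left\lfloor\tfrac nNH_1\right\rfloor\right).
\end{equation}
Thus $X'=\Spec R'$ is a cone singularity with a $T$-action. Let $x'$ be its vertex, let $\rho\colon X'\to X$ be the induced $k^*$-equivariant birational morphism, and set $\Sigma=\rho^{-1}(x)$. As $R'$ is finite over the algebra generated by the translates of $R$,
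\begin{equation}\label{sigma}
\bigcap_{\tau\in T}\tau\Sigma=\{x'\}.
\end{equation}
So for each $p\neq x'$ there is $\tau\in T$ with $\rho(\tau p)\neq x$. The stabilizer of $p$ in $k^*$ fixes $\rho(\tau p)$. Hence the isotropies of $\xi$ on $X'$ are bounded by $N$.

\smallskip
\textbf{Step 3:} We find a fixed cocharacter $\eta$ of $T$ that acts on $X'$ with bounded isotropies.

Fix dual Euclidean norms on the characters and cocharacters of $T$. Let $C\subset W$ be the closure of a general $k^*$-orbit. The $\xi$-weight of a ratio of two coordinates of $\pp^r$ is, up to sign, its degree as a function on $C$. By~\eqref{compare}, this degree is at most $A\cdot C\leq cH\cdot C=cN$. Hence $|\xi|\leq cN$.

Let $\Pi$ be the convex hull of the $T$-weights of the homogeneous coordinates of $\pp^r$. Sections of $jA$ on $W_1$ are integral over the homogeneous coordinate ring of $W_0$, so their weights lie in $j\Pi$. Let $0\neq\phi\in R_n$. Since $cA-H$ is big, for sufficiently divisible $j$ the function $\phi^{jN}$ is a ratio of two sections of $jncA$. Newton polytopes, that is, convex hulls of the weights of the $T$-homogeneous components, add under multiplication. So the Newton polytope of $\phi$ lies in $\frac{cn}{N}(\Pi-\Pi)$. This bound passes to translates, products and integral elements, so it holds on $R'_n$.

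Consequently, every $u$ in the convex cone $\sigma$ spanned by the $T$-weights of $R'$ satisfies
\begin{equation}\label{xi}
|u|/c\leq\langle u,\xi\rangle/N\leq c|u|.
\end{equation}
Pass to a subsequence along which $\xi_i/N_i$ converges. Let $\eta$ be a primitive cocharacter that is a positive multiple of a rational vector sufficiently close to the limit. For $i\gg0$ and all $u\in\sigma$, we get
\begin{equation}\label{eta}
|u|/c\leq\langle u,\eta\rangle\leq c|u|.
\end{equation}
Hence $\eta$ also makes $X'$ a cone singularity with vertex $x'$.

Suppose that the subgroup of order $q$ of $\eta(k^*)$ fixes a point other than $x'$. Its fixed locus is closed and $T$-invariant. By Borel's fixed point theorem on $\Proj R'$, this locus contains a point $p$ whose $T$-orbit has dimension one. The weights of the $T$-homogeneous functions that do not vanish at $p$ generate a group $\zz u$ with $u\in\sigma$. The isotropies of $\xi$ and $\eta$ at $p$ have orders $\langle u,\xi\rangle$ and $\langle u,\eta\rangle$. By Step 2, the first is at most $N$. So $|u|\leq c$ by~\eqref{xi}, and $q\leq\langle u,\eta\rangle\leq c^2$ by~\eqref{eta}.

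\smallskip
\textbf{Step 4:} We prove that the conclusion of the theorem holds for $X'$.

Let $P$ be the projective cone of $X'$ for the action of $\eta$, with divisor at infinity $Y'_\infty$. By Step 3 and the proof of Lemma~\ref{gap}, the divisor $H'=qY'_\infty$ is Cartier for some $q$ independent of $i$. Let $W'$ be a common resolution of $P$ and $W_1$.

For large $j$, the sheaf $\oo(jH')$ is generated by the elements of $R'$ of $\eta$-degree at most $jq$. By~\eqref{xi} and~\eqref{eta}, their $\xi$-degrees are at most $c^2jqN$. By~\eqref{poles}, the push-forward of $H'$ from $W'$ to $W_1$ is at most $c^2qH_1$. So $H'\cdot A^{d-1}$ is bounded. By Lemma~\ref{ineq}(2) and (3), so is $\vol(K_{W'}+(d+2)H')$.

Proposition~\ref{polarized} now shows that a fixed multiple $\ell H'$ is very ample of bounded degree. Take a basis of $T$-eigenfunctions for the part of $R'$ of $\eta$-degrees between $1$ and $\ell q$. It embeds $X'$ in an affine space of bounded dimension, with bounded degree. The $T$-weights of the coordinates are nonzero, and they are bounded by~\eqref{eta}. Passing to a subsequence, we may assume that this affine space is a fixed representation of $T$. By~\eqref{xi}, the $\xi$-weights of the coordinates lie in $[N/c,cN]$.

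\smallskip
\textbf{Step 5:} We prove that $\rho$ is an isomorphism.

The polarized varieties $(P,\ell H')$ form a bounded family. By resolving generic fibers and Noetherian induction, we find resolutions $\mu\colon P_1\to P$ and very ample divisors $A_1$ on $P_1$ such that $A_1^d\leq c$ and $A_1-\mu^*(\ell H')$ is globally generated. Set $X_1=\mu^{-1}(X')$.

Choose a multiple $n$ of $N$ such that $x$ is the only common zero of $R_n$. By the bound on the weights in Step 4, the elements of $R_n$ are polynomials of degree at most $e=cn/N$ in the coordinates of $X'$. Hence $\mathfrak a=R_n\cdot\oo_{X_1}$ is the restriction to $X_1$ of the base ideal of a subsystem of $|eA_1|$. Its zero set is $\mu^{-1}(\Sigma)$.

Let $Z$ be an irreducible component of this set. The valuation $\ord_Z$ is given by a prime divisor over $X$ with center $x$. By Lemma~\ref{gap}(3), we have $\ord_Z(\mathfrak a)\geq n/N=e/c$. Lemma~\ref{ineq}(4) gives
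\[
\sum_{\operatorname{codim}Z=j}\overline Z\cdot A_1^{d-j}\leq c^jA_1^d
\]
for each $j$. So $\mu^{-1}(\Sigma)$ has bounded degree, and therefore so does $\Sigma$.

The set $\Sigma$ is $\xi$-invariant. By ($\dagger$), it is $T$-invariant for $i\gg0$. Then~\eqref{sigma} gives $\Sigma=\{x'\}$. By the graded Nakayama lemma, $\rho$ is finite. It is birational and $X$ is normal, so it is an isomorphism. By Step 4, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The order of each isotropy divides one of the weights, so it is at most $N$. Lemma~\ref{degrees}(1) gives $1\leq N^d\vol(X)\leq c^{d+1}$.

Let $\omega$ and $G$ be as in Lemma~\ref{degrees}(2). On $\pp^n$, the form $\omega$ has a pole of order $d+1$ along the hyperplane at infinity. By Lemma~\ref{ineq}(3), applied on a resolution of the closure of $X$ in $\pp^n$, we have $\deg G\leq c^2+(d+1)c$. Lemma~\ref{degrees} then gives
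\[
\gamma(X)\leq\overline G\cdot Y_\infty^{d-1}\leq(c/N)^{d-1}\deg G\leq c^{d}(c+d+1)\,N\vol(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lc}]
In Lemma~\ref{degrees}(3) we have $a\geq0$. Hence $\gamma(X)\leq-\overline\Delta\cdot Y_\infty^{d-1}\leq0$, and Theorem~\ref{main} applies. In the embedding that it provides, Lemma~\ref{degrees}(2) gives $-\gamma(X)\leq dcN\vol(X)$. By Lemma~\ref{degrees}(1),
\[
\delta\deg(\Supp\Delta)\leq(cN)^{d-1}\,\overline\Delta\cdot Y_\infty^{d-1}\leq dc^dv.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{invariants}]
By Theorem~\ref{main}, the singularities are fibers of one family, with the vertices along a section. After stratifying the base and passing to finite covers, we may take a simultaneous log resolution of the fibers and of the ideals of the vertices, with exceptional divisors $E_1,\dots,E_r$. By the negativity lemma, the $E_j$ are numerically independent over each fiber. So we may also assume that there are families of contracted curves $C_1,\dots,C_r$ with $\det(E_j\cdot C_l)\neq0$.

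On a $\qq$-Gorenstein fiber, the discrepancies $a_j$ are the unique solution of the system $\sum_ja_jE_j\cdot C_l=K\cdot C_l$, where $K$ is the canonical class of the resolution. This system is constant on each stratum, which proves the first assertion.

Over $\mathbb C$, the sets $X\setminus\{x\}$ and $X_{\rm reg}$ are fibers of semialgebraic families. By Hardt's triviality theorem~\cite{Har80}, they have finitely many homeomorphism types.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{matsusaka}]
Let $f\colon W\to Y$ be a resolution. Since $H^n\geq1$, Lemma~\ref{ineq}(2) gives $\vol(K_W+(n+2)f^*H)\leq((n+3)v)^n$. Now apply Proposition~\ref{polarized}.
\end{proof}

\begin{remark}\label{recover}
We check that the earlier boundedness theorems satisfy the hypothesis of Corollary~\ref{lc}. Let $a$ be the log discrepancy of $E_0$.

Let $X$ be $\epsilon$-log canonical with isotropies bounded by a fixed $N$. Then $a\geq\epsilon$ and $-(K_Y+B)\sim_\qq aD$. By the boundedness of Fano varieties, the pairs $(Y,B)$ are log bounded with finitely many coefficients~\cite[\S3, Step 1]{Mor18}. Hence $\vol(X)\leq\epsilon^{1-d}(-K_Y-B)^{d-1}$ is bounded. This recovers~\cite[Theorem 1]{Mor18}.

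Now let $(X,\Delta)$ be a klt cone with coefficients in a fixed finite set and with local volume $\widehat{\vol}(x,X,\Delta)$. The hypotheses of~\cite[Theorem 1.4]{XZ24} are
\[
\widehat{\vol}(x,X,\Delta)\geq\epsilon\qquad\text{and}\qquad\widehat{\vol}(x,X,\Delta)\geq\theta\,a^d\vol(X).
\]
Here an irrational Reeb vector may be replaced by a nearby rational one, at the cost of halving $\theta$. The local volume is at most $d^d$ and at most $a^d\vol(X)$, so $\epsilon\leq a^d\vol(X)\leq d^d/\theta$.

By~\cite[Lemma 2.12]{XZ24}, the $\alpha$-invariant of the log Fano quotient is bounded below in terms of $d$ and $\theta$. Hence so is its $\delta$-invariant $\delta_Y$. Let $N$ be the largest order of an isotropy, which is the largest local Cartier index of $E_0$. Han's inequality~\cite[Proposition 3.3]{Han26} states that
\[
\delta_Y^{\,d-1}\,a^d\vol(X)\leq d^{d-1}a/N.
\]
Thus $N/a$ is bounded, and so is $N^d\vol(X)$. Corollary~\ref{lc} bounds the pairs. By~\cite[Lemma 2.17]{XZ24}, this is the conclusion of~\cite[Theorem 1.4]{XZ24}.
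\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 47--105.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Dem88]{Dem88} M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

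\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Han26]{Han26} J.~Han, \emph{A sharp inequality between local volumes and minimal log discrepancies}, arXiv:2608.16726.

\bibitem[Har80]{Har80} R.~Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem[Kee99]{Kee99} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kol85]{Kol85} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. \textbf{56} (1985), 369--398.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol04]{Kol04} J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[Kol12]{Kol12} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 227--256.

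\bibitem[KM83]{KM83} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Mat72]{Mat72} T.~Matsusaka, \emph{Polarized varieties with a given Hilbert polynomial}, Amer. J. Math. \textbf{94} (1972), 1027--1077.

\bibitem[Mor18]{Mor18} J.~Moraga, \emph{A boundedness theorem for cone singularities}, arXiv:1812.04670.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[Zhu23]{Zhu23} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components, II}, arXiv:2302.03841.

\end{thebibliography}

\end{document}
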